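\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Ellipticity in $n$-harmonic coordinates]{A short proof of ellipticity for conformal curvature tensors in $n$-harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Liimatainen and Salo showed that the Weyl, Cotton, Bach and obstruction tensors are elliptic on metrics of determinant one in $n$-harmonic coordinates. We prove this by one short argument for all four tensors. The terms affected by the gauge are never computed, and no Bianchi identity is used. We also give a brief derivation of the accompanying theorems on regularity and conformal flatness.
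\end{abstract}

\maketitle

\section{Introduction}

A curvature tensor cannot be an elliptic operator in the metric until its symmetries have been broken. The model case is the Ricci tensor \cite{DK}. With $\Gamma^k = g^{ab}\Gamma_{ab}^k$ and $\Gamma_a = g_{ak}\Gamma^k$, its second order part is
$$
-\tfrac12 g^{kl}\partial_k\partial_l g_{ab} + \tfrac12(\partial_a\Gamma_b + \partial_b\Gamma_a).
$$
Harmonic coordinates are those with $\Gamma^k = 0$, and they leave only the elliptic first term.

In conformal geometry one needs coordinates that survive a rescaling of the metric. A chart on an $n$-dimensional Riemannian manifold $(M,g)$ is \emph{$n$-harmonic} \cite{LS1} if every $x^k$ solves the $n$-Laplace equation, that is,
\begin{equation} \label{nharm}
\partial_j\big(\abs{g}^{1/2} (g^{kk})^{\frac{n-2}{2}} g^{jk}\big) = 0, \qquad \abs{g} = \det(g_{ab}).
\end{equation}
We sum only over indices that occur both up and down. Expanding \eqref{nharm} gives the gauge condition
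\begin{equation} \label{gauge}
\Gamma^k = \tilde\Gamma^k, \qquad \text{where} \quad \tilde\Gamma^k := -\frac{n-2}{2}\,\frac{g^{kr}g^{ka}g^{kb}}{g^{kk}}\,\partial_r g_{ab}.
\end{equation}
Equation \eqref{nharm} is unchanged by $g \mapsto cg$. Hence in an $n$-harmonic chart the metric $\hat g = \abs{g}^{-1/n}g$ satisfies both \eqref{gauge} and $\abs{\hat g} = 1$.

Our curvature conventions are those of \cite{LS2}. The Riemann tensor $\mathrm{Rm}$ has components $R_{abcd} = \br{[\nabla_a,\nabla_b]\partial_c,\partial_d}$, and $R_{bc} = g^{ad}R_{abcd}$, $R = g^{bc}R_{bc}$. For symmetric $2$-tensors put
$$
(S\wedge h)_{abcd} = S_{ac}h_{bd} - S_{bc}h_{ad} + S_{bd}h_{ac} - S_{ad}h_{bc} = (h\wedge S)_{abcd}.
$$
In terms of the Schouten tensor $P = \frac{1}{n-2}\big(\mathrm{Ric} - \frac{R}{2(n-1)}g\big)$, the Weyl, Cotton, Bach and Fefferman--Graham obstruction tensors are
\begin{align*}
W &= \mathrm{Rm} + P\wedge g && (n\geq4),\\
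C_{abc} &= \nabla_aP_{bc} - \nabla_bP_{ac} && (n\geq3),\\
B_{ab} &= \nabla^k\nabla^lW_{akbl} + \tfrac12R^{kl}W_{akbl} && (n\geq4),\\
\mathcal O_{ab} &= \tfrac{1}{n-3}(\nabla^j\nabla_j)^{n/2-2}\nabla^k\nabla^lW_{akbl} + \text{lower order} && (n\geq4 \text{ even}).
\end{align*}
Their orders are $m = 2,3,4,n$. (For $n=3$, $W$ and $B$ vanish identically.)

The purpose of this article is to give a simple proof of the following theorem of Liimatainen and Salo \cite[Theorem 1.1]{LS2}. The substitution in the statement is spelled out in \eqref{reduced}.

\begin{thm} \label{thm_ellipticity}
Let $(M,g)$ be a smooth Riemannian manifold with an $n$-harmonic chart, and let $T$ be one of $W$, $C$, $B$, $\mathcal O$. Let $\hat T$ be the operator obtained by substituting the conditions $\Gamma = \tilde\Gamma$ and $\abs{g}=1$ into $T$. Then $T(\hat g) = \hat T(\hat g)$, and the linearization of $\hat T$ at $\hat g$ is elliptic: its principal symbol at each $\xi\neq0$ is injective on symmetric matrices. For $B$ and $\mathcal O$ the symbol is invertible.
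\end{thm}

Two consequences for rough metrics are drawn in \cite[Theorems 1.2 and 1.3]{LS2}, and we prove these too. They concern the operators
\begin{equation} \label{invariant}
W_{abc}{}^{d}\ \ (n\geq4), \qquad C_{abc}\ \ (n=3), \qquad \abs{g}^{\frac{n-2}{2n}}\mathcal O_{ab}\ \ (n\geq4\text{ even}),
\end{equation}
which satisfy $T(cg) = T(g)$, see \cite{Au}, \cite{FG}. Function spaces are understood locally, and $C^r_*$ is the Zygmund class \cite{Ta}.

\begin{thm} \label{thm_regularity}
Let $T$ be one of the operators \eqref{invariant} and let $m$ be its order. Let $g$ be a metric of class $C^r_*$, $r>m-1$, in some chart of a smooth $n$-manifold. If $T(g)\in C^s_*$ in an $n$-harmonic chart, where $s>r-m$, then $\hat g\in C^{s+m}_*$ in that chart.
\end{thm}

\begin{thm} \label{thm_flatness}
Let $T$ and $g \in C^r_*$ be as above, and suppose that $T(g)=0$ near a point $p$. Then $\hat g$ is $C^\infty$ near $p$ in every $n$-harmonic chart. In the Weyl and Cotton cases, $p$ has an $n$-harmonic chart in which $g_{ab} = c\,\delta_{ab}$ with $0<c\in C^r_*$.
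\end{thm}

Several other works deal with gauges for these tensors. Julin, Liimatainen and Salo \cite{JLS} extend the Weyl case of Theorem \ref{thm_flatness} to $W^{1,n}\cap C^\alpha$ metrics, obtaining ellipticity by the method of \cite{LS2}. Lassas and Liimatainen \cite{LL} prove analogous theorems in a different gauge, built from solutions of the conformal Laplace equation. There the obstruction tensor has a scalar symbol, but the gauge condition is nonlocal in $g$ and one assumes $r>2$. Gauges that control the scalar curvature are used for instance in \cite{TV} and \cite{ACR}.

Let us recall how Theorem \ref{thm_ellipticity} is proved in \cite{LS2}. The Bach tensor is rewritten by the Bianchi identities, and all its fourth order terms are computed. After \eqref{gauge} is inserted, the diagonal entries of the symbol are found to factor, which leads to a coupled linear system for the diagonal entries of a kernel element. The other tensors are then reduced to the Bach tensor. For rough metrics, the Weyl tensor needs a second computation with symbol versions of the Bianchi identities.

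We compute only those terms of the symbol in which the variation $h$ of the metric is uncontracted. They can be read off from the definitions, and they form an injective map $U$. Invariance then forces the symbol of $\hat T$ to be $U(h-h')$, where $h'$ is an infinitesimal change of coordinates and scale. So the gauge conditions need only be tested on such changes, and there they decouple into $n$ scalar equations. The argument is pointwise, so it applies as it stands to rough metrics. It also covers the Cotton tensor for $n=3$, which is not a divergence of $W$.

Some of the ideas are classical. Testing a gauge on infinitesimal symmetries is the mechanism of DeTurck's trick \cite{De}. Lemma \ref{lemma_gauge}(b) is the symbol form of York's decomposition \cite{Yo}. That the kernel of the symbol, before any gauge is imposed, consists of infinitesimal symmetries is known from the conformal deformation complexes of Gasqui--Goldschmidt \cite{GG} and Branson--Gover \cite{BG}. The positive factor in Lemma \ref{lemma_gauge}(c) also occurs in the factorization in \cite{LS2}. None of these results is assumed: the proof of Theorem \ref{thm_ellipticity} starts from the coordinate formula for the Riemann tensor.

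\section{Symbol computations} \label{sec_symbol}

Fix a point and a covector $\xi\neq0$. Indices, traces and norms refer to $g$, which may be any positive definite matrix at this point. We write $\sigma(T)h$ for the principal symbol of the linearization of $T$, applied to a symmetric matrix $h$. Powers of $i$ are dropped, so $\partial_a$ becomes $\xi_a$. With $(h\xi)_a = h_{ab}\xi^b$, the symbols of $\log\abs{g}$, $\Gamma$ and $\tilde\Gamma$ are
$$
\tr h, \qquad \gamma(h) = h\xi - \tfrac12(\tr h)\xi, \qquad \tilde\gamma^k(h) = -\frac{n-2}{2}\,\xi^k\,\frac{h^{kk}}{g^{kk}}.
$$
The second order part of $R_{abcd}$ is $\frac12(\partial_{ac}g_{bd} - \partial_{bc}g_{ad} + \partial_{bd}g_{ac} - \partial_{ad}g_{bc})$, so
\begin{equation} \label{riemann}
\begin{aligned}
2\sigma(\mathrm{Rm})h &= (\xi\otimes\xi)\wedge h, \\
2\sigma(\mathrm{Ric})h &= -\abs{\xi}^2h + \xi\otimes\gamma(h) + \gamma(h)\otimes\xi.
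\end{aligned}
\end{equation}

\subsection{Reduced operators}

Let $T$ be one of $W$, $C$, $B$, $\mathcal O$. Then $\sigma(T)h$ is built from $h$, $\xi$ and $g$ by products and contractions. A term in which $h$ is contracted, with $\xi$ or with itself, depends on $h$ only through $h\xi$ and $\tr h$, or equivalently through $\gamma(h)$ and $\tr h$. Therefore
\begin{equation} \label{split}
\sigma(T)h = Uh + A(\gamma(h),\tr h),
\end{equation}
where $Uh$ is the sum of the uncontracted terms and $A$ is linear. In $T$ itself the second summand corresponds to an expression $\mathcal A_g(\Gamma,\log\abs{g})$. Here $\mathcal A_g$ is the linear differential operator obtained from $A$ by writing $\partial$ for $\xi$. It has order $m-1$ in its first argument and $m$ in its second, and its coefficients are smooth functions of $g$. Substituting the gauge conditions means replacing this expression by $\mathcal A_g(\tilde\Gamma,0)$:
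\begin{equation} \label{reduced}
\hat T(g) = T(g) - \mathcal A_g(\Gamma-\tilde\Gamma,\log\abs{g}), \qquad \sigma(\hat T)h = Uh + A(\tilde\gamma(h),0).
\end{equation}

For $T=C$ we adjust \eqref{split} by adding $\xi_a\xi_b\xi_c\tr h$ to $U$ and subtracting it from $A$. This puts into $\hat C$ the term $\partial_{abc}\log\abs{g}$, which is zero in the gauge. It does not affect the symbol on variations that respect $\abs{g}=1$, since these are trace-free. It only allows us to treat all symmetric $h$ at once.

\begin{lemma} \label{lemma_U}
For each of the four tensors, $U$ is injective.
\end{lemma}

\begin{proof}
By homogeneity we take $\abs{\xi}=1$, here and in the rest of the section. Write $\equiv$ for equality up to terms in which $h$ is contracted. By \eqref{riemann} we have $\sigma(\mathrm{Ric})h\equiv-\frac12h$ and $\sigma(R)h\equiv0$, so $\sigma(P)h\equiv-\frac{1}{2(n-2)}h$. Put $S = \xi\otimes\xi - \frac{1}{n-2}g$. The definitions of the tensors now give
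\begin{align*}
W:&\quad Uh = \tfrac12\,S\wedge h,\\
C:&\quad (Uh)_{abc} = \tfrac{1}{2(n-2)}(\xi_bh_{ac} - \xi_ah_{bc}) + \xi_a\xi_b\xi_c\tr h,\\
B:&\quad Uh = \tfrac12S_{kl}\xi^k\xi^l\,h = \tfrac{n-3}{2(n-2)}\,h,\\
\mathcal O:&\quad Uh = \tfrac{1}{2(n-2)}\,h.
\end{align*}
The last two maps are injective.

Let $S\wedge h=0$ with $n\geq4$. The eigenvalues of $S$ are $\frac{n-3}{n-2}$ and $-\frac1{n-2}$, so $S$ is invertible. Contraction with $(S^{-1})^{ad}$ gives $(n-2)h + \tau S=0$, where $\tau = (S^{-1})^{ad}h_{ad}$. Contracting with $S^{-1}$ again gives $(2n-2)\tau=0$, so $h=0$.

Finally let $Uh=0$ in the Cotton case. Contraction with $\xi^a\xi^b\xi^c$ gives $\tr h=0$, and then $\xi_ah_{bc} = \xi_bh_{ac}$. The trace over $b,c$ gives $h\xi=0$, and contraction with $\xi^a$ gives $h=0$.
\end{proof}

\subsection{Infinitesimal symmetries}

On the level of symbols, a change of coordinates together with a rescaling varies the metric by
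\begin{equation} \label{pure}
h' = \xi\otimes X + X\otimes\xi + \lambda g, \qquad X\in\R^n,\ \lambda\in\R.
\end{equation}

\begin{lemma} \label{lemma_gauge}
The matrices \eqref{pure} have the following properties.
\begin{enumerate}
\item[(a)] $\sigma(T)h'=0$.
\item[(b)] Given a vector $v$, one can choose $h'$ with $\gamma(h')=v$ and $\tr h'=0$.
\item[(c)] $\gamma^k(h') - \tilde\gamma^k(h') = \big(1 + (n-2)(\xi^k)^2/g^{kk}\big)X^k$ for each $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{pure},
$$
\tr h' = 2\br{\xi,X} + n\lambda, \qquad \gamma(h') = X - \tfrac{n-2}{2}\lambda\xi.
$$
For (a), formula \eqref{riemann} yields $\sigma(\mathrm{Rm})h' = \frac\lambda2(\xi\otimes\xi)\wedge g$ and $\sigma(P)h' = -\frac\lambda2\xi\otimes\xi$. Thus $\sigma(W)h'=0$ and $\sigma(C)h'=0$, and the symbols of $B$ and $\mathcal O$ factor through $\sigma(W)$. For (b), take $\lambda = -\frac{1}{n-1}\br{\xi,v}$ and $X = v + \frac{n-2}{2}\lambda\xi$. For (c), insert $(h')^{kk} = 2\xi^kX^k + \lambda g^{kk}$ into $\tilde\gamma^k$. The terms with $\lambda$ cancel in the difference.
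\end{proof}

Part (c) has a simple meaning. The scale $\lambda$ drops out because \eqref{nharm} is conformally invariant. The factor in front of $X^k$ is a positive multiple of the symbol of the $n$-Laplacian, linearized at the function $x^k$.

\begin{proof}[Proof of Theorem \ref{thm_ellipticity}]
Since $\hat g$ satisfies both gauge conditions, \eqref{reduced} gives $T(\hat g)=\hat T(\hat g)$. We take symbols at $\hat g$. Given $h$, use Lemma \ref{lemma_gauge}(b) to choose $h'$ with
$$
\gamma(h') = \tilde\gamma(h), \qquad \tr h'=0.
$$
By Lemma \ref{lemma_gauge}(a) and \eqref{split} we have $0 = Uh' + A(\tilde\gamma(h),0)$. Subtracting this from the symbol in \eqref{reduced} eliminates $A$:
\begin{equation} \label{key}
\sigma(\hat T)h = U(h-h').
\end{equation}
Suppose that $\sigma(\hat T)h=0$. Then $h=h'$ by Lemma \ref{lemma_U}, so $\gamma(h') = \tilde\gamma(h')$. Lemma \ref{lemma_gauge}(c) gives $X=0$, and $\tr h'=0$ gives $\lambda=0$. Hence $h=0$. For $B$ and $\mathcal O$ the symbol \eqref{key} maps the space of symmetric matrices to itself, so it is invertible.
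\end{proof}

\begin{remark}
With $v=\tilde\gamma(h)$ one has
$$
h-h' = h - \xi\otimes v - v\otimes\xi + \tfrac{n-2}{n-1}\br{\xi,v}\,\xi\otimes\xi + \tfrac1{n-1}\br{\xi,v}\,g.
$$
This is the symbol $q(\xi)h$ of \cite[Lemma 2.3]{LS2}, so $\hat B$ and $\hat{\mathcal O}$ have the principal parts considered there, up to nonzero constants. For the overdetermined operators $W$ and $C$ the gauge conditions can be inserted in more than one way. The property used in \cite{LS2} is that a contraction of the resulting symbol is a nonzero multiple of $q(\xi)$. We have shown that $q(\xi)$ is injective, so every such reduction is elliptic as well. So is the system formed by $T$ together with the two gauge conditions, by \eqref{reduced}.
\end{remark}

\section{Regularity results}

Now let $T$ be one of the operators \eqref{invariant}. We raise an index of $\hat T$, or multiply it by a power of $\abs{g}$, in the same way as for $T$. This does not affect the injectivity of its symbol. Let $F_k(g)$ stand for any smooth function of $g$ and its derivatives of order at most $k$. Both $T$ and $\hat T$ have the form
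\begin{equation} \label{quasilinear}
\sum_{\abs{\alpha}=m}a_\alpha(g)\,\partial^\alpha g + F_{m-1}(g), \qquad m\geq2,
\end{equation}
with $a_\alpha$ smooth.

If $g\in C^{m-1}$, each top order term is a $C^1$ function times a first derivative of a continuous function. So \eqref{quasilinear} is a distribution, and after one integration by parts its pairing with a test function $\eta$ is jointly continuous in $(g,\eta)\in C^{m-1}\times C^1_c$. By mollification, three identities therefore extend from smooth metrics to $C^{m-1}$ metrics: the first formula in \eqref{reduced}, the invariance $T(cg)=T(g)$ for $0<c\in C^{m-1}$, and the transformation law of $T$ under $C^m$ changes of coordinates.

We quote two results.
\begin{enumerate}
\item[(i)] If $g\in C^t$ with $t>1$ not an integer, then $n$-harmonic charts exist near every point, and all of them are of class $C^{t+1}$ \cite[Theorem 2.1]{LS1}. In particular $g\in C^t$ in these charts.
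\item[(ii)] A $C^\infty$ metric with $W=0$ ($n\geq4$) or $C=0$ ($n=3$) is a multiple of $\delta_{ab}$ in suitable smooth local coordinates. This is the Weyl--Schouten theorem \cite[Theorem 4.24]{Au}.
\end{enumerate}

We will differentiate the equation before applying linear theory. Then the following simple case of Schauder regularity is enough. It is proved in Appendix \ref{app}.

\begin{prop} \label{prop_linear}
Let $L=\sum_{\abs{\alpha}=m}a_\alpha(x)\partial^\alpha$ have $C^1$ matrix coefficients and injective symbol in an open set $\Omega\subset\R^n$. Let $0<\theta<1$ and $\mu\leq\theta$. If $w\in C^{m-1,\theta}$ and $Lw\in C^\mu_*$ in $\Omega$, then $w\in C^{m+\mu}_*$ in $\Omega$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_regularity}]
Choose $\theta\in(0,1)$ with $m-1+\theta<r$. By (i), $g$ and $\hat g$ are $C^{m-1,\theta}$ in the $n$-harmonic chart. Hence
$$
\hat T(\hat g) = T(\hat g) = T(g) =: f\in C^s_*.
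$$
Write $\hat T$ as in \eqref{quasilinear} and put $L=\sum a_\alpha(\hat g(x))\partial^\alpha$. The coefficients of $L$ are $C^1$. Its symbol is injective, because Section \ref{sec_symbol} used only the value of the metric at a point.

Suppose that $\hat g\in C^{k,\theta}$ for some $k\geq m-1$, and let $\abs{\beta}=k-m+1$. The Leibniz rule, again extended by mollification, gives
$$
L(\partial^\beta\hat g) = \partial^\beta f + F_k(\hat g)\in C^\mu_*, \qquad \mu=\min\{s-\abs{\beta},\theta\}.
$$
Proposition \ref{prop_linear} shows that $\partial^\beta\hat g\in C^{m+\mu}_*$ for all such $\beta$. Thus
$$
\hat g\in C_*^{\min\{s+m,\,k+1+\theta\}}.
$$
Either this is the assertion, or we may replace $k$ by $k+1$. Starting from $k=m-1$, we reach the assertion after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flatness}]
By (i), $n$-harmonic charts exist near $p$ and are of class $C^m$. So $T(g)=0$ near $p$ in each of them, and $\hat g$ is smooth there by Theorem \ref{thm_regularity}. In the Weyl and Cotton cases, (ii) applied to $\hat g$ gives coordinates $y$ in which $g_{ab}=c\,\delta_{ab}$. These satisfy \eqref{nharm}, since the expression in parentheses equals $\delta^{jk}$. If $r$ is not an integer, then $c\in C^r_*$ by (i).

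If $r$ is an integer, we work in the original chart, where $g\in C^r_*$. By (i), $y\in C^{r,\theta}$ for $0<\theta<1$. The function $u=y^1$ has nonvanishing gradient, so its $n$-Laplace equation reads
$$
a^{jk}(g,\partial u)\,\partial_{jk}u = b(g,\partial g,\partial u)\in C^{r-1}_*,
$$
with $a$, $b$ smooth and $a$ positive definite. For $\abs{\beta}=r-1$ it follows that $a^{jk}\partial_{jk}\partial^\beta u\in C^0_*$. Proposition \ref{prop_linear} gives $u\in C^{r+1}_*$, and hence $c=\abs{du}_g^{-2}\in C^r_*$. This class is preserved by the $C^{r,\theta}$ change to the coordinates $y$.
\end{proof}

\appendix

\section{Linear elliptic regularity} \label{app}

Proposition \ref{prop_linear} is of a standard type, and so is its proof by frozen coefficients; compare \cite[Chapter 14]{Ta} and the appendix of \cite{JLS}. We freeze the coefficients at the point where a Littlewood--Paley piece is evaluated. This avoids the elliptic extension to $\R^n$, the symbol smoothing and the parametrix used in \cite{LS2}.

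\begin{proof}[Proof of Proposition \ref{prop_linear}]
For $\chi\in C^\infty_c(\Omega)$ we have $L(\chi w)-\chi Lw\in C^\theta\subset C^\mu_*$. So we may assume that $w$ has compact support in $\Omega$ and that $f=Lw\in C^\mu_*(\R^n)$. Let $N\subset\Omega$ be a compact neighborhood of $\supp w$. Cutting off the coefficients outside $N$, we may also assume that $a_\alpha\in C^1_c(\R^n)$.

Let $\psi\in C^\infty_c(\R^n\setminus\{0\})$ generate a Littlewood--Paley decomposition, and put $w_j=\psi(2^{-j}D)w$. We must show that
$$
\abs{w_j(x)}\leq C2^{-j(m+\mu)}, \qquad x\in\R^n,\ j\geq1.
$$
For $x\notin N$ this holds because the kernel of $\psi(D)$ decays rapidly. For $x\in N$ let $p_x(\xi)=\sum a_\alpha(x)(i\xi)^\alpha$, and let $K_x$ be the inverse Fourier transform of $\psi\,(p_x^*p_x)^{-1}p_x^*$. By injectivity and compactness, the $K_x$ form a bounded set of Schwartz functions. Put $\kappa(y)=2^{jn}K_x(2^j(x-y))$. Since $p_x$ is homogeneous of degree $m$,
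$$
2^{jm}w_j(x) = \sum_\alpha\br{\kappa\,a_\alpha(x),\partial^\alpha w} = \br{\kappa,f} + \sum_\alpha\br{\kappa\,(a_\alpha(x)-a_\alpha),\partial^\alpha w},
$$
where the brackets denote the distributional pairing in $y$.

The function $\kappa$ is bounded in $L^1$ and has frequencies of size comparable to $2^j$, so $\abs{\br{\kappa,f}}\leq C2^{-j\mu}$. In each remaining term write $\partial^\alpha w=\partial_l(v-v(x))$, where $v\in C^\theta(\R^n)$ is a derivative of $w$ of order $m-1$. Integrating by parts bounds this term by
$$
C\int\big(\abs{\kappa(y)} + \abs{x-y}\,\abs{\nabla\kappa(y)}\big)\abs{x-y}^\theta\,dy \leq C2^{-j\theta}\leq C2^{-j\mu}.
$$
This proves the required estimate.
\end{proof}

\end{document}
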